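\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}

\newcommand{\cO}{\mathscr O}
\newcommand{\sH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Associativity of the product on orbifold polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two products that C\u ald\u araru and Huang defined on the polyvector field cohomology of an orbifold $[X/G]$ with $G$ abelian. We extend both to arbitrary finite groups and show that the second is the associated graded of the first.

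We compute the associator of the second product. At the level of complexes this product is associative if and only if certain discriminants of the Atiyah class of $X$ vanish. For each of the two products we determine the groups, and the dimensions, for which associativity always holds.

The vanishing of Bass--Quillen classes turns out not to be sufficient. The associativity theorem of C\u ald\u araru and Huang, as stated, and their conjectural comparison with Hochschild cohomology both fail for holomorphic symplectic fourfolds with an action of $\Z/2$ or $\Z/3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a smooth variety in characteristic zero. By a theorem of Kontsevich~\cite{K} and Calaque--Van den Bergh~\cite{CV}, the Hochschild cohomology ring $\HH^*(X)$ is isomorphic to $\HT^*(X)=\bigoplus H^p(X,\wedge^qT_X)$ with its wedge product.

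Suppose that a finite group $G$ acts on $X$. For a subgroup $H$, averaging splits $T_X|_{X^H}$ into the tangent bundle $T_H$ and the normal bundle $N_H$ of the fixed locus $X^H$. We write $c_H$ for the rank of $N_H$ and $\omega_H$ for its determinant, and we name subgroups by their generators. Set
\[
\HT^*(X;g)=\bigoplus_{p+q=*}H^{p-c_g}(X^g,\wedge^qT_g\otimes\omega_g),
\qquad \HT^*(X;G)=\bigoplus_{g\in G}\HT^*(X;g).
\]
Arinkin, C\u ald\u araru and Hablicsek~\cite{ACH} identified the vector space $\HH^*([X/G])$ with $\HT^*([X/G])=\HT^*(X;G)^G$. Negron and Schedler~\cite{NS} computed an associated graded of the ring $\HH^*([X/G])$.

\subsection{}
For abelian $G$, C\u ald\u araru and Huang~\cite{CH} defined two operations on $\HT^*(X;G)$. The \emph{convolution product}, which we denote by $*$, comes from the linearized group law of the loop space and from a formality isomorphism for $X^g\times^R_XX^h$. The \emph{simplified product}, which we denote by $\circ$, is modeled on a formula of Fantechi and G\"ottsche~\cite{FG}.

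Theorem~A of~\cite{CH} asserts that $*$ is associative if the Bass--Quillen classes~\cite{H} of all the embeddings $X^{g,h}\subset X^g\subset X$ vanish. Conjecture~A of~\cite{CH} predicts a ring isomorphism $\HT^*([X/G])\cong\HH^*([X/G])$. No criterion is given there for the associativity of $\circ$, but the two products are conjectured to agree for Calabi--Yau orbifolds. Huang and Xu~\cite{HX} studied these questions for Fermat hypersurfaces.

In this paper we remove the assumption that $G$ is abelian, and we find the obstruction to associativity. It is different from the Bass--Quillen class.

\subsection{}\label{par:obs}
We say that a connected component $W$ of $X^{g,h}$ has \emph{genus zero} if
\[ c_g+c_h+c_{gh}=2c_{g,h}\quad\text{along }W. \]
Let $U$ be a connected component of $X^{g,h,k}$. We call $U$ a \emph{left} component if the components of $X^{g,h}$ and $X^{gh,k}$ containing it both have genus zero. We call it a \emph{right} component if those of $X^{h,k}$ and $X^{g,hk}$ both do. It is \emph{unbalanced} if exactly one of these two conditions holds.

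For unbalanced $U$, define a vector bundle on $U$ by
\[
E_U=T_{gh}\cap N_{g,h}\cap N_{gh,k}\quad\text{or}\quad E_U=T_{hk}\cap N_{h,k}\cap N_{g,hk},
\]
according as $U$ is left or right. Let $e$ be its rank. The Atiyah class of $T_X$ has components
\[ \theta_H:\Sym^2N_H\to T_X|_{X^H}[1],\qquad b_H:\Sym^2N_H\to T_H[1]. \]
Our obstruction is the discriminant~(\ref{par:disc}) of $b_{g,h,k}$ on $E_U$,
\[ o_U\in H^e\big(U,\wedge^eT_U\otimes(\det E_U)^{-2}\big). \]

\subsection{Theorem A}
{\em Let $G$ be any finite group acting on a smooth variety $X$.
\begin{enumerate}
\item The products $*$ and $\circ$ are defined on $\HT^*(X;G)$ and extend the wedge product of $\HT^*(X)$. The product $*$ is filtered by the weight $q+c_g/2$, and its associated graded is $\circ$. If the formality isomorphism is replaced by its dual version, the convolution construction gives $\circ$ itself.
\item For $\alpha\in\HT^*(X;g)$, $\beta\in\HT^*(X;h)$ and $\gamma\in\HT^*(X;k)$,
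\[
(\alpha\circ\beta)\circ\gamma-\alpha\circ(\beta\circ\gamma)
=\sum_{U\ \mathrm{unbalanced}}\pm\,\iota_{U!}\big(o_U\wedge\res\alpha\wedge\res\beta\wedge\res\gamma\big).
\]
Here $\res$ is restriction to $U$ and $\iota_{U!}$ is the Gysin map of $U\subset X^{ghk}$, see~(\ref{par:gysin}).
\item The product $\circ$ is induced by a multiplication on an object of $D^b(X)$. This multiplication is associative if and only if $o_U=0$ for all $g,h,k$ and all unbalanced $U$.
\end{enumerate}}

In particular, if $*$ is associative then so is $\circ$. The next theorem gives sufficient conditions which are easy to check.

\subsection{Theorem B}
{\em The product $\circ$ is associative in each of the following cases:
\begin{enumerate}
\item[(a)] $b_g=0$ for all $g\in G$;
\item[(b)] $G$ is an elementary abelian $2$-group;
\item[(c)] $\dim X\le2$, or $G$ is abelian and $\dim X\le 3$.
\end{enumerate}
The product $*$ equals $\circ$, and is associative, in case {\rm(c)} and whenever $\theta_g=0$ for all $g\in G$.}

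The last condition holds for any finite group acting on an affine variety or an abelian variety. It also holds for diagonal actions on Fermat hypersurfaces of degree at least three. Cases (b) and (c) cannot be enlarged.

\subsection{Theorem C}
{\em Let the ground field be $\C$.
\begin{enumerate}
\item Let $K$ be a projective K3 surface. On $\HT^*([K^n/\Sigma_n])$ the product $*$ is not associative for $n\ge2$, and the product $\circ$ is not associative for $n\ge 3$.
\item There is a projective holomorphic symplectic fourfold $X$ with a symplectic action of $G=\Z/3$ such that neither product is associative on $\HT^*([X/G])$.
\item For a fixed group $G$, the product $*$ on $\HT^*(X;G)$ is associative for all $X$ if and only if $G$ is trivial. The product $\circ$ is associative for all $X$ if and only if $G$ is an elementary abelian $2$-group. Both dimension bounds in Theorem~B are sharp for both products.
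\end{enumerate}}

\subsection{}
The Bass--Quillen class lies in $\Ext^1(N_{X^{g,h}/X^g}\otimes N_g,N_g)$. When $G$ has prime order, one of the two normal bundles is zero. Thus the fourfolds in (1) and (2) are counterexamples to Theorem~A of~\cite{CH}; we locate the gap in~(\ref{par:gap}). Since Hochschild cohomology is associative, they also disprove Conjecture~A of~\cite{CH}. On the Calabi--Yau orbifold $[K^2/\Sigma_2]$ only one of the two products is associative, so the products do not agree.

These conclusions concern the operations of~\cite{CH}. They do not exclude a description of the Hochschild product by a different formula. Note also that our exact criterion is for $\circ$. For $*$ on an individual orbifold, we obtain a necessary condition and sufficient conditions which do not coincide.

\subsection{Plan of the paper}
Section~2 collects facts about fixed loci, Atiyah classes and the loop space. In Section~3 we define the products and prove Theorem~A(1), using formality isomorphisms which are constructed in Section~4.

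In Section~5 we reduce the rest of Theorem~A to an excess intersection formula for polyvector fields. The use of excess intersections follows the treatment of orbifold cohomology in~\cite{FG}. The formula is proved in Section~6, together with Theorem~B. Section~7 contains the examples that prove Theorem~C.

\subsection{Conventions}
Varieties are smooth and quasi-projective over an algebraically closed field of characteristic zero. They need not be connected, so ranks are locally constant functions. Functors are derived. We often omit restrictions of vector bundles, and shifts when they are determined by the context. The symbol $\pm$ denotes a sign depending only on ranks and degrees.

\section{Background}

In this section we fix notation and record the linear algebra of fixed loci.

\subsection{Fixed loci}\label{par:split}
On $X^H$ we have $T_X=\bigoplus_R R\otimes M_R$, where $R$ runs over the irreducible representations of $H$ and the $M_R$ are vector bundles. Consider a sheaf or a map built from elements of $\mathbb Q[H]$ by taking sums, intersections, kernels and cokernels. It arises from the same construction on the vector spaces $R$ by tensoring with the $M_R$. Hence all such sheaves are vector bundles, and all such exact sequences split. This remark takes the place of the commutativity assumption in~\cite{CH}.

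We write $\pi_H$ for the averaging operator. Its image is $T_H$ and its kernel is $N_H$.

\begin{Lemma}\label{lem:orth}
Let $H_1,H_2$ be subgroups containing $H_0$ and generating $H$. On $X^H$ put $N_a=T_{H_0}\cap N_{H_a}$ for $a=1,2$. Then
\[ T_{H_0}=(T_{H_1}+T_{H_2})\oplus(N_1\cap N_2), \]
and $\pi_{H_2}$ maps $N_1$ onto $T_{H_2}\cap N_H$ with kernel $N_1\cap N_2$.
\end{Lemma}

\begin{proof}
It suffices to check this for a complex representation with an invariant Hermitian form. The averaging operators are then orthogonal projections. This gives the direct sum and the kernel. A vector in $T_{H_2}$ is orthogonal to $\pi_{H_2}N_1$ if and only if it is orthogonal to $N_1$, that is, if and only if it lies in $T_{H_1}\cap T_{H_2}=T_H$. This gives the image.
\end{proof}

Thus $N_1\cap N_2$ is the excess bundle of the intersection of $X^{H_1}$ and $X^{H_2}$ in $X^{H_0}$, realized as a subbundle of $T_X$.

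\subsection{The Atiyah class}\label{par:at}
For $K\in D^b(X)$ the Atiyah class is a morphism $T_X[-1]\otimes K\to K$. It is natural in $K$, commutes with pullback, satisfies the Leibniz rule, and vanishes for $K=\cO_X$. For $K=T_X$ it is a symmetric map $\theta:T_X\otimes T_X\to T_X[1]$, represented by the differences of local torsion-free connections. The map $\theta$ is a Lie bracket on $T_X[-1]$, and the Atiyah class makes every $K$ a module over this Lie algebra~\cite{Ka,RW}.

Given a subvariety $w:W\to X$ and a subbundle $E\subset T_X|_W$, let
\[ a_l:\wedge^lE[-l]\otimes w^*K\lra w^*K \]
be the $l$-fold action of $E[-1]$, antisymmetrized with the factor $1/l!$. We also write $a_l$ for the transposed map $w^*K\to w^*K\otimes\wedge^lE^\vee[l]$.

\subsection{Discriminants}\label{par:disc}
Let $E\subset N_H$ be a subbundle of rank $e$ on a component $U$ of $X^H$, and let $(b_{ij})$ be a \v Cech cocycle for $b_H$. The class $\disc(E)\in H^e(U,\wedge^eT_U\otimes(\det E)^{-2})$ is represented by the cocycle which sends $(x_1\wedge\dots\wedge x_e)\otimes(y_1\wedge\dots\wedge y_e)$ to
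\[
\frac1{e!}\sum_{\sigma,\tau\in\Sigma_e}\sgn(\sigma\tau)\,
b_{i_0i_1}(x_{\sigma1},y_{\tau1})\wedge\dots\wedge b_{i_{e-1}i_e}(x_{\sigma e},y_{\tau e}).
\]
This is the polarization of the determinant of a quadratic form, applied to the $e$-th cup power of $b_H$. By definition $o_U=\disc(E_U)$.

\subsection{Restriction and Gysin maps}\label{par:gysin}
Let $H_0\subset H$, and let $\iota:W\to Y$ be an inclusion of components of $X^H$ and $X^{H_0}$. Its normal bundle is $D=T_{H_0}\cap N_H$, say of rank $d$. Restriction followed by $\pi_H$ gives an algebra map $\res:\wedge^*T_Y\to\iota_*\wedge^*T_W$.

In the other direction, wedge with one copy of $\det D$ and apply the trace map of Grothendieck duality:
\[
\iota_!:\iota_*\big(\wedge^qT_W\otimes(\det D)^{2}\big)[-d]\lra
\iota_*\big(\wedge^{q+d}T_Y\otimes\det D\big)[-d]\xrightarrow{\ \tr_\iota\ }\wedge^{q+d}T_Y .
\]
Both maps can be twisted by a line bundle on $Y$. They are transitive up to sign. The wedge product with $\det D$ kills the kernel of $\res$, so we have the projection formula $\iota_!(u)\wedge v=\pm\iota_!(u\wedge\res v)$. All of these identities hold in $D^b(Y)$.

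\subsection{The loop space}\label{par:loop}
The pullback to $X$ of the loop space of $[X/G]$ is the disjoint union of the derived fixed loci $\widetilde{X^g}$. It is a group over $X$. Let $B_g\in D^b(X)$ be the structure complex of $\widetilde{X^g}$. The group law gives coassociative algebra maps
\[ m^*:B_{gh}\lra B_g\otimes B_h. \]
By~\cite{ACH} there is an isomorphism of algebras in $D^b(X)$
\[ B_g\cong i_{g*}S_g,\qquad S_g=\bigoplus_a\Omega^a_g[a], \]
where $i_g:X^g\to X$ is the inclusion and $\Omega_g^a=\wedge^aT_g^\vee$. We normalize it to be the canonical isomorphism on $\sH^{-1}$, and we put $B_g^a=i_{g*}\Omega_g^a[a]$. The dual complex
\[ A_g=B_g^\vee=\bigoplus_q i_{g*}(\wedge^qT_g\otimes\omega_g)[-q-c_g] \]
has hypercohomology $\HT^*(X;g)$.

The tangent complex of $\widetilde{X^g}$ along $X^g$ is $g-1:T_X\to T_X$. Its cokernel is identified with $T_g$ by $\pi_g$. Along $W=X^{g,h}$, the tangent complex of $\widetilde{X^g}\times^R_X\widetilde{X^h}$ is $(g-1,h-1):T_X\to T_X\oplus T_X$. Let $Q$ be its cokernel, so that $Q^\vee=\sH^{-1}(B_g\otimes B_h)$. The linearization of this derived scheme, in the sense of~\cite{CH}, is the total space of $Q[-1]$. The linearization of the group law is
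\[ dm:Q\to T_{gh},\qquad dm(u,v)=\pi_{gh}(u+gv). \]
There is an exact sequence
\begin{equation}\label{eq:Q}
0\lra E\lra Q\lra T_g\oplus T_h\lra0,
\end{equation}
where $E=N_g\cap N_h$ is the excess bundle of $X^g$ and $X^h$. The first map is dual to $\sH^{-1}(B_g\otimes B_h)\to\Tor_1(\cO_{X^g},\cO_{X^h})$. It sends $v$ to $\pm((g-1)v,0)$.

\begin{Lemma}\label{lem:ell}
The map $dm$ sends $E$ onto the normal bundle $D=T_{gh}\cap N_{g,h}$ of $W$ in $X^{gh}$. The induced map $T_g\oplus T_h\to T_{gh}/D=T_W$ is $\pi_{g,h}$ on each summand. The ranks $r$ of $E$ and $d$ of $D$ satisfy
\[ r+d=c_g+c_h-c_{gh},\qquad r-d=c_g+c_h+c_{gh}-2c_{g,h}\ge0 . \]
In particular, $dm|_E$ is injective exactly on the components of genus zero.
\end{Lemma}

\begin{proof}
The cokernel of $dm|_E$ is $T_X/((gh-1)T_X+(g-1)T_X)$, the bundle of coinvariants of $\langle g,h\rangle$. This proves the first two claims. The others follow from $r=c_g+c_h-c_{g,h}$ and $d=c_{g,h}-c_{gh}$.
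\end{proof}

The inequality $r\ge d$ is a case of Scott's inequality~\cite{S}.

\section{The products for an arbitrary finite group}

In this section we carry out the construction of~\cite[Section 3]{CH} for any finite group and prove Theorem~A(1). We allow some freedom in the choice of the formality isomorphism.

\subsection{}\label{par:setup}
Fix $g,h\in G$, and put $Y=X^g$, $Z=X^h$ and $W=Y\cap Z$. Denote the inclusions by
\[ i:Y\to X,\qquad j:Z\to X,\qquad w:W\to X,\qquad f:W\to Z. \]
Koszul resolutions give a standard isomorphism of algebras $\Tor_*(\cO_Y,\cO_Z)=\wedge^*E^\vee$.

\begin{Definition}
An \emph{admissible isomorphism} is a natural isomorphism
\[ \Theta_F:j^*i_*F\lra f_*\big(F|_W\otimes\Sym(E^\vee[1])\big),\qquad F\in D^b(Y), \]
which commutes with shifts and induces the standard identification of cohomology sheaves when $F$ is a vector bundle. It is \emph{unital} if $\Theta_{\cO_Y}$ commutes with the unit maps from $\cO_Z$.

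Take $F=i^!\cO_X=\omega_g[-c_g]$, with its trace $\tr_i:i_*F\to\cO_X$. By duality for $f$, the restriction of $j^*(\tr_i)\Theta_F^{-1}$ to the summand containing $\wedge^{r-t}E^\vee$ is a class
\[ \kappa_t\in H^t(W,\wedge^tE^\vee). \]
We call $\Theta$ \emph{reduced} if $\kappa_t=0$ for all $t>0$.
\end{Definition}

The classes $\kappa_t$ are analogues of Grivaux's quantized cycle class~\cite{G1}. The following proposition is proved in Section~4.

\begin{Proposition}\label{prop:formal}
Let $g,h$ be any two elements of $G$.
\begin{enumerate}
\item The derived scheme $Y\times^R_XZ$ is formal over $Y\times Z$. This gives a canonical admissible and unital isomorphism $\Phi$, which is the one used in~\cite{CH} when $g$ and $h$ commute.
\item There is a canonical reduced admissible isomorphism $\Psi^{-1}$, the dual version of $\Phi$.
\item The isomorphism $\Phi$ is reduced if $\theta_g=\theta_h=0$, and also in case {\rm(c)} of Theorem~B.
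\end{enumerate}
\end{Proposition}

\begin{Definition}\label{def:prod}
Choose splittings of the sequences~\eqref{eq:Q}. They exist by~(\ref{par:split}), and by averaging we take them to be compatible with the action of $G$. Given admissible isomorphisms $\Theta$, let $\delta$ be the composite
\begin{align*}
B_{gh}\xrightarrow{\ dm^\vee\ }w_*\Sym(Q^\vee[1])
&=w_*\big(S_g\otimes\Sym(E^\vee[1])\otimes S_h\big)\\
&\xrightarrow{\ \Theta^{-1}\ }j_*(j^*i_*S_g\otimes S_h)=B_g\otimes B_h .
\end{align*}
For $\alpha:B_g\to\cO_X[n]$ and $\beta:B_h\to\cO_X[n']$ put $\alpha*_\Theta\beta=(\alpha\otimes\beta)\delta$. The \emph{convolution product} $*$ is $*_\Phi$.
\end{Definition}

For abelian $G$ this is the definition in~\cite{CH}. For $g=h=1$ the map $\delta$ is the usual coproduct of $\Sym(\Omega_X[1])$, so we recover the wedge product.

\subsection{}
The complex $B_g\otimes B_h$ is a direct sum over the connected components of $X^{g,h}$. From now on $W$ denotes one of them. Any morphism $B_{gh}\to B_g\otimes B_h$ is a sum of morphisms $B_{gh}^n\to(B_g^a\otimes B_h^b)_W$, which we call its \emph{terms}. We call $n-a-b$ the \emph{order} of the term.

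\begin{Lemma}\label{lem:top}
For any morphism $B_{gh}\to B_g\otimes B_h$, the terms of order greater than $r$ vanish. The terms of order $r$ of $\delta$ are equal to those of $m^*$. They do not depend on the choices in Definition~\ref{def:prod}, and they vanish unless $W$ has genus zero.
\end{Lemma}

\begin{proof}
The lowest cohomology sheaf of $(B^a_g\otimes B^b_h)_W$ is $\Omega^a_g\otimes\Omega^b_h\otimes\det E^\vee$, in degree $-(a+b+r)$. The complex $B^n_{gh}$ is a sheaf placed in degree $-n$. So a term of order greater than $r$ is zero, and a term of order $r$ is determined by its effect on $\sH^{-n}$.

For $\delta$ this effect is
\begin{equation}\label{eq:top}
\Omega^n_{gh}\xrightarrow{\ \wedge^ndm^\vee\ }\wedge^nQ^\vee\lra\Omega^a_g\otimes\Omega^b_h\otimes\det E^\vee.
\end{equation}
The second arrow is dual to $\wedge^*(Q/E)\otimes\det E\to\wedge^*Q$, so it does not depend on the splitting of~\eqref{eq:Q}.

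On cohomology sheaves, $m^*$ is a homomorphism of exterior algebras which equals $dm^\vee$ in degree one. The algebra isomorphisms of~(\ref{par:loop}) decompose its target $\wedge^*Q^\vee$ according to some splitting of~\eqref{eq:Q}. Hence $m^*$ also induces~\eqref{eq:top}. Finally, \eqref{eq:top} vanishes unless $dm|_E$ is injective.
\end{proof}

\begin{Definition}
Let $\delta^\circ$ be the sum over all $W$ of the terms of order $r$ of $\delta$, and let $\mu:A_g\otimes A_h\to A_{gh}$ be its dual. We denote by $\circ$ the product that $\mu$ induces on $\HT^*(X;G)$. It is $G$-equivariant, because~\eqref{eq:top} is.
\end{Definition}

\begin{Lemma}\label{lem:mu}
On a component $\iota:W\to X^{gh}$ of genus zero, $\mu$ is up to sign the composite
\[
A_g\otimes A_h\xrightarrow{\ \res\wedge\res\ }w_*(\wedge^*T_W\otimes\omega_g\otimes\omega_h)\xrightarrow{\ \iota_!\ }A_{gh}.
\]
Here $\omega_g\otimes\omega_h=\omega_{gh}\otimes\det D\otimes\det E$ is identified with $\omega_{gh}\otimes(\det D)^2$ through the isomorphism $dm:E\to D$.
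\end{Lemma}

\begin{proof}
A term of $\delta^\circ$ is a composite of three maps: restriction from $X^{gh}$ to $W$, the bundle map~\eqref{eq:top}, and the inclusion of the lowest cohomology sheaf. We dualize each of them.

The dual of the first is $\tr_\iota$. All the cohomology sheaves of $(B_g^a\otimes B_h^b)_W$ are vector bundles on $W$, so their duals are concentrated in degree $c_{g,h}$. Hence the dual of the third map is the projection onto the highest cohomology sheaf, which is restriction to $W$. The dual of the second sends $u\otimes v\otimes\epsilon$, with $\epsilon\in\det E$, to $dm(u\wedge v\wedge\epsilon)$. By Lemma~\ref{lem:ell} this equals $\res u\wedge\res v\wedge dm(\epsilon)$.
\end{proof}

\subsection{}
The simplified product of~\cite[Section 7]{CH} restricts two classes to $W$, contracts with the top Chern class of the obstruction bundle of~\cite{FG}, and applies $dm$ to the result, including the factor $\det E$. It therefore vanishes unless $W$ has genus zero.

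The ranks of the obstruction bundles of $(g,h)$ and $(h^{-1},g^{-1})$ add up to $r-d$, because the ages of $g$ and $g^{-1}$ add up to $c_g$. So in genus zero the Chern class is $1$. By Lemma~\ref{lem:mu}, $\circ$ is the simplified product, with its signs fixed by $\delta^\circ$.

\begin{Proposition}\label{prop:filt}
Let $\Theta$ be admissible. Give $H^*(X^g,\wedge^qT_g\otimes\omega_g)$ the weight $q+c_g/2$.
\begin{enumerate}
\item If $\alpha$ and $\beta$ are homogeneous, then $\alpha\circ\beta$ has the sum of their weights, and $\alpha*_\Theta\beta-\alpha\circ\beta$ is a sum of classes of smaller weight.
\item Identify $\omega_g\otimes\omega_h\otimes\wedge^tE^\vee$ with $\omega_{gh}\otimes\det D\otimes\wedge^{r-t}E$. Then
\[ \alpha*_\Theta\beta=\sum_W\sum_{t=0}^r\pm\tr_\iota\, dm\big(\alpha|_W\wedge\beta|_W\wedge\kappa_t\big), \]
and the summands with $t=0$ add up to $\alpha\circ\beta$. In particular $*_\Theta$ equals $\circ$ if $\Theta$ is reduced.
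\end{enumerate}
\end{Proposition}

\begin{proof}
Being natural, $\Theta$ respects the direct sum decomposition of $S_g$. So the terms of order $l$ of $\delta$ are those which pass through $\wedge^lE^\vee$. They vanish for $l>d$, since $dm|_E$ has rank $d$. A term of order $l$ changes the total weight by
\[ l-\tfrac12(c_g+c_h-c_{gh})=l-\tfrac12(r+d). \]
For $l\le d\le r$ this is at most zero, with equality only when $l=d=r$. This proves (1).

For (2), regard $\alpha$ and $\beta$ as morphisms $S_g\to i^!\cO_X$ and $S_h\to j^!\cO_X$, up to shifts. Then $\alpha\otimes\beta$ is the composite
\[
j_*(j^*i_*S_g\otimes S_h)\lra j_*(j^*i_*i^!\cO_X\otimes j^!\cO_X)\xrightarrow{\ j^*\tr_i\ }j_*j^!\cO_X\lra\cO_X .
\]
By naturality, $\Theta^{-1}$ can be moved past the first arrow. Thus the restriction of $(\alpha\otimes\beta)\Theta^{-1}$ to the summand containing $\wedge^{r-t}E^\vee$ corresponds, by duality for $w$, to $\pm\alpha|_W\wedge\beta|_W\wedge\kappa_t$. Composition with $dm^\vee$ corresponds to $\tr_\iota\,dm$. The summands with $t=0$ come from the terms of order $r$.
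\end{proof}

Propositions~\ref{prop:formal} and~\ref{prop:filt} prove Theorem~A(1). They also show that $*_\Theta$ is associative for some admissible $\Theta$ if and only if $\circ$ is associative.

\section{Formality isomorphisms for double fixed loci}

In this section we prove Proposition~\ref{prop:formal}. The isomorphism $\Phi$ is due to Arinkin--C\u ald\u araru--Hablicsek~\cite{ACH} and Grivaux~\cite{G2}. The isomorphism $\Psi$ is modeled on the dual HKR isomorphism for self-intersections~\cite{G1}.

\subsection{}\label{par:PhiPsi}
We keep the notation of~(\ref{par:setup}), but for later use we let $Y$ and $Z$ be any smooth subvarieties with smooth scheme-theoretic intersection $W$. We assume that a complement $E\subset T_X|_W$ to $T_Y+T_Z$ is given. Let $r$ be its rank.

For $F\in D^b(Y)$, the counit $i^*i_*F\to F$ and the unit $F\to i^!i_*F$ restrict to maps
\[ \varepsilon:w^*i_*F\to F|_W,\qquad s:F|_W\otimes\det E^\vee[r]\to f^!j^*i_*F. \]
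For the second map we use $\det N_{Y/X}=\det N_{W/Z}\otimes\det E$. The complex $f^!j^*i_*F$ is the tensor product of $w^*i_*F$ with a shifted line bundle, so the operators $a_l$ of~(\ref{par:at}) act on it. Define
\begin{align*}
\Phi_l&:j^*i_*F\lra f_*(F|_W\otimes\wedge^lE^\vee[l])&&\text{adjoint to }\varepsilon a_l,\\
\Psi_l&:f_*\big(\wedge^lE[-l]\otimes F|_W\otimes\det E^\vee[r]\big)\lra j^*i_*F&&\text{adjoint to }a_ls.
\end{align*}
The source of $\Psi_l$ is the target of $\Phi_{r-l}$. Put $\Phi=\sum\Phi_l$ and $\Psi=\sum\Psi_l$.

\begin{Lemma}\label{lem:iso}
The maps $\Phi$ and $\Psi$ are isomorphisms. After a normalization of signs, $\Phi$ and $\Psi^{-1}$ are admissible.
\end{Lemma}

\begin{proof}
Both are natural transformations of exact functors, so we may work locally and take $F=\cO_Y$. Choose \'etale coordinates in which $Y=\{x=y=0\}$ and $Z=\{x=z=0\}$, where $x=(x_1,\dots,x_r)$. Let $e_1,\dots,e_r$ be the frame of $E$ dual to $dx_1,\dots,dx_r$. After adding multiples of the $x$'s to the $y$'s, we may assume that $dy$ vanishes on $E$.

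Resolve $\cO_Y$ by the Koszul complex with generators $\xi,\eta$ mapping to $x,y$. Its Atiyah class is $\pm(\sum dx_a\,\partial_{\xi_a}+\sum dy_b\,\partial_{\eta_b})$, so $e_a$ acts by $\pm\partial_{\xi_a}$. The restriction of the Koszul complex to $Z$ is quasi-isomorphic to $\wedge^*(\xi)\otimes f_*\cO_W$. Up to signs, $\Phi_l$ is the projection onto $\wedge^l(\xi)$, and $\Psi_l$ is the contraction of $\wedge^lE$ with $\xi_1\cdots\xi_r$.
\end{proof}

\begin{Lemma}\label{lem:nat}
Let $\varphi:i_*F\to K$ be a morphism in $D^b(X)$, with adjoint $\varphi^\flat:F\to i^!K$. Then $j^*(\varphi)\Psi_l$ is adjoint to $\varphi^\flat|_W$ followed by the action of $a_l$ on $w^*K$.
\end{Lemma}

\begin{proof}
The adjoint is $w^*(\varphi)a_ls$. By naturality of the Atiyah class it equals $a_lw^*(\varphi)s$, and $w^*(\varphi)s=\varphi^\flat|_W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
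(1) By Lemma~\ref{lem:orth}, $E=N_g\cap N_h$ is a complement to $T_g+T_h$. By~\cite[Theorem 1.8]{ACH}, such a complement gives an isomorphism over $Y\times Z$ between $Y\times^R_XZ$ and the total space of $E[-1]$. That isomorphism is obtained by restricting the HKR isomorphism of the diagonal of $X$ along $E\to T_X$. The latter is the exponential of the universal Atiyah class~\cite[Section 4]{C}, so the resulting isomorphism of functors is $\Phi$.

In~\cite[Section 6]{CH} and~\cite{H} the isomorphism is described by iterating the normal component $i_*F\to i_*(F\otimes N_g^\vee)[1]$ of the Atiyah class, as in~\cite{AC}. By the Leibniz rule these iterates differ from ours by terms containing the Atiyah class of $\Omega_X$. That class is symmetric, so the extra terms vanish after antisymmetrization.

To see that $\Phi$ is unital, apply naturality of $a_l$ to $\cO_X\to i_*\cO_Y$, and recall that $a_l$ vanishes on $\cO_X$ for $l>0$.

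(2) Lemma~\ref{lem:nat} with $K=\cO_X$ gives $j^*(\tr_i)\Psi_l=0$ for $l>0$. Thus $\Psi^{-1}$ is reduced.

(3) Suppose that $\theta_g=\theta_h=0$. The map $\pi_g\theta$ vanishes on $T_g\otimes N_g$ because it is $g$-invariant, and on $N_g\otimes N_g$ by assumption. The same holds for $h$. Since $(\pi_g,\pi_h):T_X/E\to T_g\oplus T_h$ is a split injection, the bracket of $T_X$ with $E$ factors through $E$. The bracket of $E$ with itself is zero. Thus $E[-1]$ is an abelian ideal of $T_X[-1]|_W$.

We claim that $\Phi_r\Psi_l=0$ for $l>0$. By adjunction it suffices to show that $f^*\Phi_r$ vanishes when precomposed with the action of $E[-1]$ on $w^*i_*F$. The target of $f^*\Phi_r$ has the form $f^*f_*F'$. Decompose it by Lemma~\ref{lem:iso}, applied to the self-intersection of $W$ in $Z$. By naturality of the Atiyah class on $Z$, the components of $f^*\Phi_r$ are antisymmetrizations of the maps
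\[ v\longmapsto\varepsilon(x_1\cdots x_r\,y_1\cdots y_n\,v),\qquad x_a\in E,\quad y_b\in N_{W/Z}. \]
Here we use elements as shorthand for morphisms out of tensor products.

Substitute $x'v$ for $v$, with $x'\in E$, and move $x'$ to the left past the $y_b$. Because $E$ is an ideal, every resulting term begins with $r+1$ elements of $E$. Because $E$ is abelian, their action factors through $\wedge^{r+1}E=0$. This proves the claim.

Now take $F=i^!\cO_X$. The maps $j^*(\tr_i)$ and $\tr_f\kappa_0\Phi_r$ both vanish on $\Psi_l$ for $l>0$. They agree on $\Psi_0$, which is the inclusion of the lowest cohomology sheaf. Hence they are equal, and this says that $\Phi$ is reduced.

Finally assume case (c) of Theorem~B. Since $\dim W+r\le\dim X\le 3$, we have $H^t(W,\wedge^tE^\vee)=0$ for $t\ge2$. If $g$ and $h$ commute, then $g$ preserves $Y$, $Z$ and $E$, and hence fixes $\kappa_1$. But $g$ acts trivially on $W$ and has no invariants in $E^\vee$, so $\kappa_1=0$.

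If $\dim X\le2$ and $H^1(W,E^\vee)\neq0$, then $W$ is a curve in a surface. A finite-order automorphism of a connected variety is trivial if it fixes a point and its tangent space. So $\langle g,h\rangle$ acts on this surface through a cyclic group, and the previous argument applies.
\end{proof}

\section{The associator}

In this section we prove parts (2) and (3) of Theorem~A. The main input is the following excess intersection formula, which is proved in Section~6.

\begin{Proposition}\label{prop:excess}
In the setting of Lemma~\ref{lem:orth}, let $\iota_a:W_a\to Y$, $a=1,2$, be inclusions of components of $X^{H_a}$ in a component of $X^{H_0}$. Let $f:U\to W_2$ be the inclusion of a component of $W_1\cap W_2$, and put $F=\wedge^*T_{W_1}\otimes(\det N_1)^2$. On the summand supported on $U$, the composite
\[ \iota_2^*\iota_{1*}F\xrightarrow{\ \iota_{1!}\ }\iota_2^*\wedge^*T_Y\xrightarrow{\ \pi_{H_2}\ }\wedge^*T_{W_2} \]
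equals, in $D^b(W_2)$, the restriction map $\iota_2^*\iota_{1*}F\to f_*(F|_U)$ followed by
\[ v\longmapsto\pm f_!\big(\disc(N_1\cap N_2)\wedge\res v\big). \]
\end{Proposition}

Both copies of $\det N_1$ are identified here with $\det(N_1\cap N_2)\otimes\det N_{U/W_2}$. For the copy used in the trace we use the excess sequence. For the copy used in the wedge product we use $\pi_{H_2}$ and Lemma~\ref{lem:orth}.

\subsection{}
Fix $g,h,k\in G$ and a component $u:U\to X$ of $X^{g,h,k}$. Let
\[ L_U,\ R_U:(A_g\otimes A_h\otimes A_k)_U\lra A_{ghk} \]
be the restrictions of $\mu(\mu\otimes\id)$ and $\mu(\id\otimes\mu)$ to the summand supported on $U$. Only the components $W_1\subset X^{g,h}$ and $W_2\subset X^{gh,k}$ containing $U$ contribute to $L_U$. Thus $L_U=0$ unless $U$ is a left component. Likewise $R_U=0$ unless $U$ is a right component.

Let $r_L$ be the sum of the ranks $r$ for the pairs $(g,h)$ and $(gh,k)$. Let $r_R$ be the sum for $(h,k)$ and $(g,hk)$. By Lemma~\ref{lem:ell},
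\begin{equation}\label{eq:rank}
r_L,\ r_R\ \ge\ \tfrac12(c_g+c_h+c_k-c_{ghk}).
\end{equation}
Equality holds for $r_L$ exactly when $U$ is left, and for $r_R$ exactly when $U$ is right.

\begin{Lemma}\label{lem:bal}
If $U$ is both left and right, then $L_U=R_U$.
\end{Lemma}

\begin{proof}
We use the identity $(m^*\otimes\id)m^*=(\id\otimes m^*)m^*$. Define the order of a term $B^n_{ghk}\to(B_g^a\otimes B_h^b\otimes B_k^c)_U$ to be $n-a-b-c$. By Lemma~\ref{lem:top}, the part of order $r_L$ of the left side is $(\delta^\circ\otimes\id)\delta^\circ$. The part of order $r_R$ of the right side is $(\id\otimes\delta^\circ)\delta^\circ$. By~\eqref{eq:rank} we have $r_L=r_R$, so these two parts are equal. Now dualize.
\end{proof}

\begin{Lemma}\label{lem:left}
If $U$ is unbalanced and left, then $L_U$ is the restriction map to $U$ followed by
\[ \alpha\otimes\beta\otimes\gamma\longmapsto\pm\iota_{U!}(o_U\wedge\res\alpha\wedge\res\beta\wedge\res\gamma). \]
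The line bundles are identified as in Lemma~\ref{lem:mu} and Proposition~\ref{prop:excess}. Moreover, $L_U=0$ if and only if $o_U=0$. The same statements hold for $R_U$ if $U$ is unbalanced and right.
\end{Lemma}

\begin{proof}
Write both copies of $\mu$ as in Lemma~\ref{lem:mu}. The first copy ends with the Gysin map $\iota_{1!}$ from $W_1$ to $X^{gh}$. The second begins with restriction along $\iota_2:W_2\to X^{gh}$. For $K\in D^b(X^{gh})$ and $K'\in D^b(X^k)$, the restriction map
\[ i_{gh*}K\otimes i_{k*}K'\lra (i_{gh}\iota_2)_*(\iota_2^*K\otimes K'|_{W_2}) \]
is natural in $K$. We may therefore move it in front of $\iota_{1!}$.

The composite in Proposition~\ref{prop:excess} then appears, tensored with a vector bundle on $W_2$, and $N_1\cap N_2=E_U$. The formula for $L_U$ follows from that proposition, the projection formula, and the transitivity of $\res$ and of the Gysin maps.

Suppose that $L_U=0$, and consider the summand on which all three polyvector degrees are zero. The restriction map from this summand to $u_*(\omega_g\otimes\omega_h\otimes\omega_k)$ has a section. Indeed, it is a composite of two maps of the form $\Phi_0$, for $X^g\cap X^h$ and for $X^{g,h}\cap X^k$. The functor $i_{ghk*}$ is faithful, because its counit is $\Phi_0$ for the self-intersection of $X^{ghk}$ and so has a section.

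Hence $\iota_{U!}(o_U\wedge-)$ vanishes on $\omega_g\otimes\omega_h\otimes\omega_k$, as a morphism in $D^b(X^{ghk})$. Its adjoint is $o_U$ followed by a twist of the split injection
\[ \wedge^eT_U\otimes\det N_{U/X^{ghk}}\lra\wedge^*T_{ghk}|_U. \]
So $o_U=0$. The converse is clear, and the proof for $R_U$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~A(2) and (3)]
The associator of $\mu$ restricts to $L_U-R_U$ on the summand supported on $U$. If $U$ is neither left nor right, both maps are zero. If it is both, they cancel by Lemma~\ref{lem:bal}. If it is unbalanced, one of them is zero and the other is given by Lemma~\ref{lem:left}. This proves (3) for the object $\bigoplus_gA_g$. Taking hypercohomology gives (2).
\end{proof}

\section{The excess formula and its consequences}

In this section we prove Proposition~\ref{prop:excess} and Theorem~B.

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
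Apply~(\ref{par:PhiPsi}) to the subvarieties $W_1,W_2$ of $Y$ and to the complement $E=N_1\cap N_2$, of rank $e$. Since $\Psi$ is an isomorphism, it suffices to compare the two maps after composing with each $\Psi_l$.

The restriction map is $\Phi_0$. We have $\Phi_0\Psi_e=\id$, and $\Phi_0\Psi_l=0$ for $l<e$ because there are no negative extensions between sheaves. So we must show that the first map vanishes on $\Psi_l$ for $l<e$, and that on $\Psi_e$ it equals $\pm f_!(\disc(E)\wedge\res(-))$.

By Lemma~\ref{lem:nat}, its composite with $\Psi_l$ is adjoint to the following map. First take the wedge product with $\det N_1$, then apply $a_l$ on $\wedge^*T_Y|_U$, and then apply $\pi_{H_2}$. Locally the first step produces sections
\[ y_1\wedge\dots\wedge y_e\wedge y'\wedge v, \]
where $y_1,\dots,y_e$ is a frame of $E$, the section $y_1\wedge\dots\wedge y_e\wedge y'$ generates $\det N_1$, and $v\in\wedge^*T_{W_1}$.

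Let $(\theta_{ij})$ be a cocycle for the Atiyah class of $T_Y$, which is a component of that of $T_X$. The operator $a_l$ is represented by the cocycle
\[
x_1\wedge\dots\wedge x_l\longmapsto\pm\frac1{l!}\sum_{\sigma\in\Sigma_l}\sgn(\sigma)\,\theta_{i_0i_1}(x_{\sigma1},-)\cdots\theta_{i_{l-1}i_l}(x_{\sigma l},-),
\]
where each factor acts on $\wedge^*T_Y|_U$ as a derivation. The projection $\pi_{H_2}$ kills $E$, so it kills every term in which some $y_a$ is left untouched. For $l<e$ nothing survives. For $l=e$ the surviving terms are those in which the $e$ derivations act on the $e$ different vectors $y_a$.

Each of these terms contains the factor $\pi_{H_2}(y')$, which generates $\det N_{U/W_2}$ by Lemma~\ref{lem:orth}. In the other factors we may therefore replace $\pi_{H_2}$ by $\pi_H$. What remains is the cocycle of~(\ref{par:disc}), wedged with $\pm\pi_{H_2}(y')\wedge\res v$. This is the adjoint of $v\mapsto\pm f_!(\disc(E)\wedge\res v)$.
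\end{proof}

\begin{Lemma}\label{lem:rep}
Let $U\subset X^{g,h,k}$ be unbalanced. Put $H=\langle g,h,k\rangle$, and let $x\in U$. Then $E_U$ has rank $e\ge1$. If $o_U\ne0$, the following statements hold.
\begin{enumerate}
\item We have $e\le\dim U$, and some $H$-invariant quadratic form on $T_xX$ is nondegenerate on the fiber of $E_U$.
\item If $H$ acts on $T_xX$ through an abelian group, then $E_U$ contains two distinct characters $\chi,\chi^{-1}$ of $H$. In particular $\dim X\ge4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By symmetry assume that $U$ is left. Let $E'$ be the other bundle in~(\ref{par:obs}), and let $e'$ be its rank. By Lemma~\ref{lem:orth}, $e=c_{g,h}+c_{gh,k}-c_{gh}-c_{g,h,k}$, and similarly for $e'$. Therefore
\[ r_L+e=c_g+c_h+c_k-c_{g,h,k}=r_R+e'. \]
By~\eqref{eq:rank} we have $r_L<r_R$, so $e>e'\ge0$.

The inequality in (1) is clear. The class $b_H$ is $H$-invariant, so it is represented by a cocycle whose values are invariant quadratic forms with coefficients in $T_U$. Suppose that the determinant on $E_U$ vanishes on all invariant forms at $x$. The same is then true at every point of $U$, since the representation $T_xX$ does not depend on $x$. The polarization of the determinant vanishes as well, so $o_U=0$. This proves (1).

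In the situation of (2), $E_U$ is the sum of the eigenbundles for the characters with $\chi(gh)=1$, $\chi(g)\ne1$ and $\chi(k)\ne1$. For $E'$ the conditions are $\chi(hk)=1$, $\chi(g)\neq1$ and $\chi(k)\ne1$. If $\chi^2=1$, both sets of conditions say that $\chi(g)=\chi(h)=\chi(k)=-1$. As $e>e'$, the bundle $E_U$ contains a character with $\chi^2\ne1$. By (1) it also contains $\chi^{-1}$. Then $\dim X\ge\dim U+e\ge2e\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We show that $o_U=0$ for every unbalanced $U$.

(a) The map $\pi_g\theta$ vanishes on $N_g\otimes N_g$ by assumption, and on $T_g\otimes N_g$ by invariance. So $\pi_H\theta$ vanishes on $T_X\otimes N_g$ for every $g\in H$. The map $\bigoplus_{g\in H}N_g\to N_H$ is a split surjection, so $b_H=0$. Since $e\ge1$, we get $o_U=0$.

(b) Every character satisfies $\chi^2=1$, so Lemma~\ref{lem:rep}(2) applies.

(c) The abelian case is Lemma~\ref{lem:rep}(2). If $\dim X\le2$ and $o_U\ne0$, then $U$ is a curve in a surface. So $H$ acts on $T_xX$ through an abelian group, which contradicts the same lemma.

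The statement about $*$ follows from Propositions~\ref{prop:formal}(3) and~\ref{prop:filt}(2), since $\theta_g=0$ implies $b_g=0$.
\end{proof}

\subsection{Examples}
If $X$ is affine or an abelian variety, then $\theta=0$. More generally, compute $\theta$ with the flat connections of equivariant \'etale charts. Then $\theta_g$ is represented by second derivatives of the coordinate changes in the directions normal to $X^g$. So $\theta_g=0$ if the second infinitesimal neighborhood of $X^g$ is $g$-equivariantly isomorphic to that of the zero section of $N_g$.

Let $X$ be a Fermat hypersurface of degree $n\ge3$, and let $g$ be diagonal. Then $X^g$ is a disjoint union of sections of $X$ by coordinate subspaces $\mathbb P_I$. A neighborhood of $\mathbb P_I$ in projective space is a vector bundle over $\mathbb P_I$, with fiber coordinates $x_a$ for $a\notin I$. Modulo the cube of the ideal of $\mathbb P_I$, the equation of $X$ is $\sum_{a\in I}x_a^n$. Hence $\theta_g=0$, and the two products agree and are associative.

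For $n\geq 3$ this confirms the associativity stated in~\cite[Theorem A]{HX}, whose proof invokes Theorem~A of~\cite{CH}. It also extends the equality of the two products on $\HT^*(X;G)$, proved in~\cite[Theorem B1]{HX} for the quintic threefold, to all these hypersurfaces.

\section{Counterexamples}

In this section we work over $\C$ and prove Theorem~C. By Proposition~\ref{prop:filt}(1), three homogeneous classes with a nonzero associator for $\circ$ have a nonzero associator for every $*_\Theta$.

\subsection{Symplectic orbifolds}\label{par:symp}
Suppose that $X$ is projective and that $G$ preserves a holomorphic symplectic form. Then $T_H$ and $N_H$ are orthogonal symplectic bundles. This gives trivializing sections
\[ \sigma_g\in H^0(X^g,\omega_g)\subset\HT^*(X;g), \]
which are permuted by $G$. The form identifies polyvector fields on each fixed locus with differential forms. Under this identification $\res$ is restriction of forms, and $\iota_!$ is a nonzero multiple of the Gysin map in Hodge cohomology. By the self-intersection formula, $\res\iota_!(1)$ is a nonzero multiple of the top Chern class of the normal bundle.

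\subsection{The symmetric square of a K3 surface}\label{par:K2}
Let $X=K\times K$, and let $g$ exchange the factors. Let $\iota:K\to X$ be the diagonal and put $\sigma=\sigma_g$. Let $P=P_1+P_2\in H^0(X,\wedge^2T_X)$ be the sum of the Poisson bivectors of the two factors. Both $\sigma$ and $P$ are invariant. We claim that
\[ (P*\sigma)*\sigma\ne P*(\sigma*\sigma). \]
The proof applies to any unital admissible isomorphism.

Composition with the unit maps of $B_1$ and $B_g$ defines a map $\nu:\HT^*(X;G)\to H^*(X,\cO_X)$. It is multiplicative for $*$, because $\delta$ preserves units. On $\HT^*(X)$ it is the obvious projection.

The class $\nu(\sigma)=\tr_\iota(\sigma)\in H^2(X,\cO_X)$ is nonzero, because $\tr_\iota$ is Serre dual to the surjection $H^2(X,\cO_X)\to H^2(K,\cO_K)$. It is also invariant. So it has the form $s\otimes1+1\otimes s$ with $0\neq s\in H^2(K,\cO_K)$. Hence the component of $\sigma*\sigma$ in $H^4(X,\cO_X)$ is
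\[ z=\nu(\sigma)^2=2\,s\otimes s\ne0. \]
The component of $P*(\sigma*\sigma)$ in $H^4(X,\wedge^2T_X)$ is $Pz$. It is nonzero by the K\"unneth formula.

On the other hand $P*\sigma=\res(P)\sigma$, since the excess bundle of the pair $(1,g)$ is zero. For the pair $(g,g)$, the equivariant splitting of~\eqref{eq:Q} makes $dm$ the inclusion on each copy of $T_g$. By Proposition~\ref{prop:filt}(2) we have $z=\pm\tr_\iota(\sigma^2\kappa_2)$, and the component of $(P*\sigma)*\sigma$ in $H^4(X,\wedge^2T_X)$ is $\pm\tr_\iota(\res(P)\,\sigma^2\kappa_2)$.

Since $\pi_g(v,0)=\frac12(v,v)$, we have
\[ \res(P)=\tfrac12P|_K+P'\quad\text{in }\wedge^2T_X|_K, \]
where $P'$ is a section of the summand $T_K\boxtimes T_K$. This section does not contribute, because
\[ H^4(X,T_K\boxtimes T_K)=H^2(K,T_K)^{\otimes2}=0. \]
So the component is $\pm\frac12Pz$, which is different from $Pz$.

\subsection{}\label{par:gap}
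This example shows where the proof in~\cite[Sections 5 and 6]{CH} breaks down. There the compatibilities between formality isomorphisms are reduced from the linearized fixed loci to their zero sections. That step needs $\Phi_{F\otimes i^*M}=\Phi_F\otimes\id$ for bundles $M$ on $X$ such as $\Omega_X$. By the Leibniz rule, the two sides differ by the Atiyah class of $M$ in the directions of $E$. The Bass--Quillen classes of the normal bundles do not control this class.

\subsection{Higher symmetric powers}
Let $X=K^n$ and $G=\Sigma_n$, with $n\ge3$. Consider the cover of $\mathbb P^1$ with three branch points and monodromies $g$, $h$, $(gh)^{-1}$. By the Riemann--Hurwitz formula, $c_g+c_h+c_{gh}-2c_{g,h}$ is four times the sum of the genera of its components.

A component of degree $n'$ and positive genus has total ramification at least $2n'$, and each branch point contributes at most $n'-1$. So $n'\ge3$, and each branch point contributes at least $2$. In particular, any pair containing a transposition has genus zero.

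Let $\alpha$ be the sum of the $\sigma_\tau$ over all transpositions, and let $\gamma$ be the sum of the $\sigma_c$ over all $3$-cycles. These classes are invariant. Fix a $3$-cycle $c$. We compute the component of
\[ (\alpha\circ\alpha)\circ\gamma-\alpha\circ(\alpha\circ\gamma) \]
in $\HT^*(X;c^2)$. It is a sum over the triples $(\tau_1,\tau_2,c')$ with product $c^2$.

The fixed locus of each such triple is connected, and it is a right component. It fails to be left exactly when the pair $(\tau_1\tau_2,c')$ has positive genus. Each branch point of this pair contributes at most $2$. So positive genus occurs exactly when $\tau_1\tau_2$, $c'$ and $c^2$ are $3$-cycles on the same letters, that is, when $\tau_1\tau_2=c'=c$.

There are three such triples, and each contributes $-\sigma_{\tau_1}\circ(\sigma_{\tau_2}\circ\sigma_c)$. By Lemma~\ref{lem:mu} and~(\ref{par:symp}), this is a nonzero multiple of the class $c_2(K)\otimes1\ne0$ on $X^c=K\times K^{n-3}$. Conjugation by $c$ permutes the three triples transitively, and $c$ acts trivially on $\HT^*(X;c^2)$. So the three contributions are equal, and their sum is nonzero. Together with~(\ref{par:K2}), this proves Theorem~C(1).

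\subsection{An automorphism of order three}
Let $C=\{F=0\}$ and $C'=\{F'=0\}$ be smooth plane cubics. Let $X$ be the variety of lines on the smooth cubic fourfold
\[ F(x_0,x_1,x_2)+F'(x_3,x_4,x_5)=0. \]
It is a holomorphic symplectic fourfold, and its symplectic form corresponds to a generator of $H^{3,1}$ of the cubic~\cite{BD}. Let $\zeta$ be a primitive cube root of unity. The matrix $g=\mathrm{diag}(1,1,1,\zeta,\zeta,\zeta)$ preserves the equation and has determinant one, so it acts symplectically on $X$. This automorphism is well known, see~\cite{F}.

The fixed lines are those joining a point of $C$ to a point of $C'$, so $X^g=C\times C'$. Moving the first point in the direction of the second plane gives the summand
\[
L=\ker\big(\cO_C(1)\boxtimes T_{\mathbb P^2}(-1)|_{C'}\xrightarrow{\ dF'\ }\cO_C(1)\boxtimes\cO_{C'}(2)\big)=\cO_C(1)\boxtimes T_{C'}(-1)
\]
of $N_g$. The other summand is $L^{-1}$, by symmetry. Since $T_{C'}$ is trivial and both curves have degree three,
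\[ \int_{X^g}c_2(N_g)=-\int_{X^g}c_1(L)^2=18. \]

The classes $\sigma_g$ and $\sigma_{g^{-1}}$ are invariant. The pairs $(g^{-1},g)$ and $(1,g)$ have genus zero, and the pair $(g,g)$ does not. By Lemma~\ref{lem:mu} and~(\ref{par:symp}), there is a constant $\lambda\ne0$ with
\[ (\sigma_{g^{-1}}\circ\sigma_g)\circ\sigma_g=\lambda\,c_2(N_g)\,\sigma_g\ne0,\qquad\sigma_{g^{-1}}\circ(\sigma_g\circ\sigma_g)=0. \]
This proves Theorem~C(2). Since one side is zero, no rescaling of the products between sectors by nonzero constants can restore associativity.

\subsection{Prescribed isotropy representations}\label{par:family}
Let $V$ be a representation of a finite group $H$ with $V^H=0$, and let $\mathsf q$ be an invariant quadratic form on $V$. Choose a family of elliptic curves over a neighborhood of $0\in\mathbb A^1$ whose Kodaira--Spencer class at $0$ is nonzero. Let $\mathscr Y$ be its $n$-th fiber power, and put
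\[ X=\mathscr Y\times_{\mathbb A^1}V, \]
where $V$ maps to $\mathbb A^1$ by $\mathsf q$. This is a smooth $H$-variety, and $U=X^H$ is the fiber of $\mathscr Y$ over $0$. The Kodaira--Spencer class of $\mathscr Y$ at $0$ is a sum $v=v_1+\dots+v_n\in H^1(U,T_U)$ of classes from the $n$ factors. By the K\"unneth formula, $v^e\ne0$ for $e\le n$.

Choose \'etale charts of $\mathscr Y$ over $\mathbb A^1$. The lifts of the coordinate vector field of $\mathbb A^1$ in two charts differ by a cocycle $v_{ij}$ representing $v$. In the induced charts of $X$, the lifts of the coordinate vector field $\partial_a$ of $V$ differ by $(\partial_a\mathsf q)v_{ij}$. So along $U$ the flat connections of the two charts differ on $(\partial_a,\partial_b)$ by $\pm(\partial_a\partial_b\mathsf q)v_{ij}$.

Thus $b_H$ is $\pm v$ times the Hessian of $\mathsf q$. For a subspace $E\subset V$ of dimension $e\le n$ on which $\mathsf q$ is nondegenerate, $\disc(E)$ is a nonzero multiple of $v^e$. In particular, Lemma~\ref{lem:rep}(1) is the best vanishing criterion for $o_U$ that depends only on the representation $T_xX$.

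\begin{proof}[Proof of Theorem~C(3)]
Let $H$ be cyclic of order at least three. Let a generator $g$ act on $V=\C^2$ by $\mathrm{diag}(\zeta,\zeta^{-1})$, with $\zeta$ of the same order. Apply~(\ref{par:family}) with $\mathsf q=xy$ and $n=2$, so that $\dim X=4$. For the triple $(g^{-1},g,g)$ the component $U$ is left and not right, and $E_U=V\otimes\cO_U$. Hence $o_U\ne0$.

Next let $H=\Sigma_3$ act on its two-dimensional representation, with a nondegenerate invariant form. Take $n=1$, so that $\dim X=3$. Let $h,k$ be distinct transpositions and put $g=hk$. Then $gh$ is the third transposition, and $ghk=g^2$. The pairs $(g,h)$ and $(gh,k)$ have genus zero, while $(g,hk)=(g,g)$ does not. The bundle $E_U$ is the line fixed by $gh$, on which $\mathsf q$ is nonzero. Hence $o_U\ne0$.

In both examples $X^{ghk}=U$ for the triple under consideration, so $\iota_{U!}$ is the identity. All the normal bundles of fixed loci are trivial. By Theorem~A(2), trivializing sections of their determinants have a nonzero associator. So both dimension bounds are sharp for both products.

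Finally, if $H\subset G$ and $X$ is an $H$-variety, then $\HT^*(X;H)$ embeds multiplicatively in $\HT^*(G\times_HX;G)$. A group which is not an elementary abelian $2$-group has a cyclic subgroup of order at least three. For such a group the first example shows that both products can fail to be associative. A nontrivial elementary abelian $2$-group contains $\Z/2$, so $*$ can fail by~(\ref{par:K2}), while $\circ$ is always associative by Theorem~B. For the trivial group both products are the wedge product.
\end{proof}

\subsection{An open question}
For a given orbifold, the associativity of $\circ$ is necessary for that of $*$, and the vanishing of the classes $\theta_g$ is sufficient. By~(\ref{par:K2}) the first condition is not sufficient. We do not have an exact criterion for $*$ comparable to Theorem~A(3). By Proposition~\ref{prop:filt}(2), finding one is a question about the classes $\kappa_t$ of $\Phi$.

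\end{document}
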